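\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\TS}{R^{3\times3}_{{\rm sym},0}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ioT}{\int_{\Omega_T}}
\newcommand{\wto}{\rightharpoonup}

\title{Non-isothermal Landau--de Gennes flows with singular potential:\\
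existence of weak solutions by a single limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feireisl, Rocca, Schimperna and Zarnescu on global weak solutions of a $3D$ non-isothermal $Q$-tensor model with the Ball--Majumdar potential. The solutions satisfy the local balance of total energy, the local entropy inequality, and an exponential lower bound on the temperature. They are limits of one time-discrete scheme, each step of which is a coercive variational inequality followed by a scalar elliptic equation. The singular potential is not regularized, and no parabolic regularity theory is used.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the existence theory for the model of heat-conducting nematic liquid crystals introduced by Feireisl, Rocca, Schimperna and Zarnescu \cite{FRSZ}. The unknowns are the velocity $\vu$, the order tensor $\QQ$ and the absolute temperature $\vt$. The singular potential of Ball and Majumdar \cite{BM} keeps the eigenvalues of $\QQ$ in the physical range. As in the work of Bul\'\i\v cek, Feireisl and M\'alek \cite{BFM}, the heat equation is replaced in the weak formulation by the balance of total energy and an entropy inequality.

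The proof in \cite{FRSZ} has four nested levels of approximation. It uses a regularized potential, a Galerkin method, mollified coefficients and an $r$-Laplacian in the momentum equation. The approximate solutions are studied by maximal $L^q$-regularity, parabolic comparison with measurable coefficients, Moser iteration and the Krylov--Safonov estimate. One of the four limits also needs strong convergence of the velocity gradients. We know of no other proof. The sequel \cite{FRSZ2} treats a different free energy and refers to \cite{FRSZ} for the construction, while the results of Wilkinson \cite{Wi} and of Du, Hu and Wang \cite{DHW} for the singular potential are isothermal.

We use none of these tools, and take only one limit, that of a time step $h\to0$. The proof rests on three observations.
\begin{itemize}
\item If the coefficients are frozen at the previous time, the equations for $\vu$ and $\QQ$ form one coercive variational inequality. The singular potential enters it as it stands.
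\item The mechanical energy lost in this step has an explicit density $D\ge0$. Using $D$ as the heat source gives the local balance of total energy. Since $D$ cancels from that balance, its limit never has to be identified.
\item A small cubic term in the equation for $\QQ$ ensures that $\sqrt D$ dominates pointwise the discrete material derivative of the coupling potential $G(\QQ)$. The lower bound on $\vt$ then follows from one test function in an elliptic equation.
\end{itemize}

Several ingredients come from earlier work. The formal estimates, and the use of frame indifference to bound the heat source from below, are those of \cite{FRSZ}. Time discretizations with lagged coupling terms were used by Abels, Depner and Garcke \cite{ADG} for two-phase flows with a singular potential, and in \cite{WY,BW} for the isothermal Beris--Edwards system with a polynomial potential. Our variational inequality is a non-symmetric form of the discrete Onsager principle (see \cite{CLX}), and its regularity is obtained in the spirit of Br\'ezis and Stampacchia \cite{BS}. Discrete entropy inequalities and temperature bounds appear in Rocca and Rossi \cite{RR}, and alternating mechanical and thermal steps is customary in thermoviscoelasticity (see, e.g., \cite{Badal}). Returning the numerical dissipation as heat is a device from numerical gas dynamics \cite{GHKL}. The estimate of $\nabla\vt$ goes back to Boccardo and Gallou\"et \cite{BG}. Our contribution is the scheme that combines these ideas, including the use of the cubic term.

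\subsection{The free energy}

Let $\TS$ be the space of symmetric traceless $3\times3$ matrices. For a function on $\TS$, a prime denotes the gradient within this space; thus $f'$ is the quantity written $\mathcal L[\partial f/\partial\QQ]$ in \cite{FRSZ}. The free energy density is
\[
\tfrac12|\nabla\QQ|^2+f(\QQ)-U(\vt)G(\QQ)-\vt\log\vt ,
\]
where $f$ is the Ball--Majumdar potential. We need only its standard properties \cite{BM} (see also \cite{FRSZ2}). The function $f:\TS\to(-\infty,\infty]$ is convex, lower semicontinuous and bounded below. It is finite exactly on the bounded open convex set
\[
\DD=\{\QQ\in\TS:\ \text{all eigenvalues of $\QQ$ lie in }(-1/3,2/3)\},
\]
and it is smooth there. On $U$, $G$ and the transport coefficients we assume
\begin{gather}
\begin{gathered}
U\in C[0,\infty)\cap C^2(0,\infty)\ \text{ is convex and nonincreasing},\\
|U'(\vt)|\le c_U\vt^{-1/2},\qquad \limsup_{\vt\to\infty}\vt^{3/2}U''(\vt)<\infty,
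\end{gathered}\label{hU}\\
G\in C^2(\TS),\qquad G\ge0,\qquad G(O\QQ O^t)=G(\QQ)\ \text{ for }O\in SO(3),\label{hG}\\
\mu,\kappa,\Gamma\in C[0,\infty)\ \text{ are bounded above and below by positive constants.}\label{hC}
\end{gather}
These conditions are implied by the hypotheses of \cite{FRSZ}.

\subsection{The evolutionary system}

Let $\Omega$ be the three-dimensional flat torus of side $2\pi$, and let $\Omega_T=(0,T)\times\Omega$. The equations are
\begin{gather}
\Div\vu=0,\qquad \partial_t\vu+\Div(\vu\otimes\vu-\sigma)=\vg,\label{mom}\\
\partial_t\QQ+\Div(\QQ\vu)=\SSS(\nabla\vu,\QQ)+\Gamma(\vt)\HH,\label{ord}\\
\partial_t\big(\tfrac12|\vu|^2+e\big)+\Div\Big(\big(\tfrac12|\vu|^2+e\big)\vu+\mathbf q-\sigma\vu-\Gamma(\vt)\nabla\QQ:\HH\Big)=\vg\cdot\vu,\label{ene}
\end{gather}
and the entropy inequality is
\begin{equation}\label{ent}
\partial_ts+\Div\big(s\vu-\kappa(\vt)\nabla\log\vt\big)\ge
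\frac{2\mu(\vt)|\ep(\vu)|^2+\Gamma(\vt)|\HH|^2}{\vt}+\kappa(\vt)|\nabla\log\vt|^2 .
\end{equation}
Here $\ep(\vu)$ and $\omega(\vu)$ are the symmetric and antisymmetric parts of $\nabla\vu$. With a fixed real number $\xi$, the pressure $p$, and $\widehat\QQ=\QQ+\frac13\II$, the constitutive relations are
\begin{align*}
\HH&=\Delta\QQ-f'(\QQ)+U(\vt)G'(\QQ),\\
\SSS(\nabla\vu,\QQ)&=(\xi\ep(\vu)+\omega(\vu))\widehat\QQ+\widehat\QQ(\xi\ep(\vu)-\omega(\vu))-2\xi(\QQ:\nabla\vu)\widehat\QQ,\\
\Sigma(\QQ,\HH)&=2\xi(\HH:\QQ)\widehat\QQ-\xi(\HH\widehat\QQ+\widehat\QQ\HH)+\QQ\HH-\HH\QQ,\\
\sigma&=2\mu(\vt)\ep(\vu)+\Sigma(\QQ,\HH)-\nabla\QQ\odot\nabla\QQ-p\II,\\
\mathbf q&=-\kappa(\vt)\nabla\vt-\nabla\QQ:\SSS(\nabla\vu,\QQ),\\
e&=\tfrac12|\nabla\QQ|^2+f(\QQ)+\big(\vt U'(\vt)-U(\vt)\big)G(\QQ)+\vt,\\
s&=1+\log\vt+U'(\vt)G(\QQ).
\end{align*}
We write $(\nabla\QQ:\HH)_i=\partial_i\QQ:\HH$, $(\nabla\QQ\odot\nabla\QQ)_{ij}=\partial_i\QQ:\partial_j\QQ$ and $\nabla\QQ\cdot\nabla\YY=\sum_i\partial_i\QQ:\partial_i\YY$. Our index convention is $(\nabla\vu)_{ij}=\partial_iu_j$, $(\Div\sigma)_j=\sum_i\partial_i\sigma_{ij}$. With the transposed convention one reads $\sigma^t\vu$ for $\sigma\vu$, and the proof is the same.

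The theorem is stated in Section \ref{s:main}. Section \ref{s:apr} collects the pointwise facts behind the estimates. The scheme is solved and estimated in Section \ref{s:app}, and the limit is taken in Section \ref{s:lim}.

\section{Weak solutions, main result}\label{s:main}

We abbreviate $L^q(0,T;X)$ to $L^qX$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $H^1_{\rm div}$ is the space of divergence-free fields in $H^1(\Omega;R^3)$.

\subsection{Weak solutions}

We say that $\partial_ta+\Div\mathbf F=b$ holds \emph{weakly with initial value} $a_0$ if $a,\mathbf F,b\in L^1(\Omega_T)$ and
\begin{equation}\label{weak}
\ioT\big(a\,\partial_t\varphi+\mathbf F\cdot\nabla\varphi+b\varphi\big)+\io a_0\,\varphi(0,\cdot)=0
\quad\text{for all }\varphi\in C_c^\infty([0,T)\times\Omega).
\end{equation}
For the inequality $\partial_ta+\Div\mathbf F\ge b$, we require the left side of \eqref{weak} to be nonpositive when $\varphi\ge0$.

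A \emph{weak solution} is a triple $(\vu,\QQ,\vt)$, with a pressure $p$, such that $\Div\vu=0$ a.e.\ and the three balances \eqref{mom}--\eqref{ene} hold weakly, with the initial values computed from $(\vu_0,\QQ_0,\vt_0)$. This is the definition of \cite[Section 2.1]{FRSZ}.

\subsection{Main result}

\begin{Theorem}[{\cite[Theorem 2.1]{FRSZ}}]\label{main}
Assume \eqref{hU}--\eqref{hC}. Let $T>0$, $\vg\in L^\infty L^2$, and
\begin{gather*}
\vu_0\in L^2(\Omega;R^3),\quad\Div\vu_0=0,\qquad
\QQ_0\in H^1(\Omega;\TS),\quad f(\QQ_0)\in L^1(\Omega),\\
\vt_0\in L^\infty(\Omega),\quad \underline\vt:=\operatorname{ess\,inf}\vt_0>0 .
\end{gather*}
Then there is a weak solution which satisfies \eqref{ent} weakly, with the initial value computed from the data, and for which
\begin{equation}\label{low}
\vt(t,\cdot)\ge \exp(-\lambda t)\,\underline\vt\qquad\text{for all }t\in(0,T).
\end{equation}
The constant $\lambda>0$ depends only on $c_U$, $G$, $\xi$ and the bounds in \eqref{hC}. Moreover,
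\begin{gather*}
\vu\in L^\infty L^2\cap L^2H^1,\qquad p\in L^{4/3}L^2,\qquad
\QQ\in L^\infty H^1\cap L^2H^2,\qquad\QQ\in\DD\ \text{a.e.},\\
f(\QQ),\ \vt,\ \log\vt\in L^\infty L^1,\qquad f'(\QQ),\ \nabla\log\vt\in L^2(\Omega_T),\\
\vt\in L^q(\Omega_T)\ \text{ for }q<5/3,\qquad
\nabla\vt\in L^q(\Omega_T)\ \text{ for }q<5/4,\qquad
\tfrac12|\vu|^2+e\in C_w([0,T];H^{-2}).
\end{gather*}
\end{Theorem}

\begin{Remark}
In the arXiv version of \cite{FRSZ}, the list of expected regularity that precedes the definition of weak solutions includes $\nabla\vt\in L^q(\Omega_T)$ for $q<5/3$ and $\vt\in C_w([0,T];H^{-2})$. These two properties are not part of that definition, are not proved there, and are not claimed here. The exponents obtained in \cite[Section 5.1]{FRSZ} are the ones above. In \cite{FRSZ2}, weak continuity in time is required of the total energy, as it is here.
\end{Remark}

Besides Sobolev inequalities, the Lax--Milgram lemma and Schauder's fixed point theorem, we use two classical results.

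\medskip\noindent
\textbf{Lions--Stampacchia theorem} (\cite{LS}; \cite[Chapter I, Theorem 4.1]{Gl}).
\emph{Let $a$ be a bounded coercive bilinear form, not necessarily symmetric, on a real Hilbert space $V$. Let $\ell\in V^*$, and let $j:V\to(-\infty,\infty]$ be convex, lower semicontinuous and not identically $\infty$. Then there is $z\in V$ with $j(z)<\infty$ and}
\begin{equation}\label{VI}
a(z,y-z)+j(y)-j(z)\ge\ell(y-z)\qquad\text{for all }y\in V.
\end{equation}

\noindent
\textbf{Aubin--Lions--Simon lemma} (\cite[Theorem 5]{Si}).
\emph{Let $X\subset B\subset Y$ be continuous embeddings of Banach spaces, the first one compact. Let a family of functions $a$ be bounded in $L^1X$, with $\|a(\cdot+\tau)-a\|_{L^1(0,T-\tau;Y)}\to0$ uniformly as $\tau\to0$. Then the family is relatively compact in $L^1B$.}

\section{A priori bounds}\label{s:apr}

Put $M(\vt)=\vt U'(\vt)-U(\vt)$, and split the total energy into a mechanical and a thermal part:
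\[
\tfrac12|\vu|^2+e=E+w,\qquad
E=\tfrac12|\vu|^2+\tfrac12|\nabla\QQ|^2+f(\QQ),\qquad
w=\vt+G(\QQ)M(\vt).
\]
By \eqref{hU}, the derivative $M'=\vt U''$ is nonnegative, and it is bounded on $[m,\infty)$ for every $m>0$. Also
\begin{equation}\label{growth}
M\ge-U(0),\qquad |\vt U'(\vt)|\le c_U\sqrt\vt,\qquad |U(\vt)|+|M(\vt)|\le C(1+\sqrt\vt).
\end{equation}

Let $\Div\vv=0$, $\QQ\in\DD$ and $\HH\in\TS$. Then $\SSS(\nabla\vv,\QQ)\in\TS$, and
\begin{equation}\label{alg}
\Sigma(\QQ,\HH):\nabla\vv=-\HH:\SSS(\nabla\vv,\QQ),\qquad
|G'(\QQ):\SSS(\nabla\vv,\QQ)|\le C|\ep(\vv)|.
\end{equation}
The identity follows from the cyclic property of the trace. For the inequality, differentiate $G(\exp(\tau\omega)\QQ\exp(-\tau\omega))=G(\QQ)$ at $\tau=0$, with $\omega=\omega(\vv)$. This gives $G'(\QQ):(\omega\QQ-\QQ\omega)=0$, and the other terms of $\SSS$ contain only $\ep(\vv)$.

The following formal remark explains the scheme; it is not used in the proof. For a smooth solution, put $D=2\mu|\ep(\vu)|^2+\Gamma|\HH|^2$ and $\gamma=(\partial_t+\vu\cdot\nabla)G(\QQ)$. Then
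\begin{gather*}
\frac{\rm d}{{\rm d}t}\io E+\io D=\io\big(U(\vt)\gamma+\vg\cdot\vu\big),\\
\big(1+G(\QQ)M'(\vt)\big)(\partial_t+\vu\cdot\nabla)\vt-\Div(\kappa\nabla\vt)=D-\vt U'(\vt)\gamma .
\end{gather*}
By \eqref{ord} and \eqref{alg}, $\gamma^2\le CD$. Together with \eqref{growth}, this closes the energy estimate and bounds the heat source below by $-\lambda\vt$. The scheme is built to preserve this pointwise inequality.

\section{Approximate problems}\label{s:app}

Extending $\vg$ by zero, we may assume that $T$ is an integer. Let $h=1/n$ with $n$ a large integer. Call a state $(\vu,\QQ,\vt)$ \emph{admissible} if
\[
\vu\in H^1_{\rm div},\qquad\QQ\in H^2(\Omega;\TS),\quad f(\QQ)\in L^1(\Omega),\qquad
\vt\in L^\infty(\Omega),\quad\operatorname{ess\,inf}\vt>0 .
\]
Given an admissible state $(\vu^-,\QQ^-,\vt^-)$, we construct the next one, $(\vu,\QQ,\vt)$. For any function $a$ of the state, $a^-$ is its value at the old state and $\partial_ha=(a-a^-)/h$. For example, $\mu^-=\mu(\vt^-)$ and $G^-=G(\QQ^-)$. We let $\vg_h$ be the average of $\vg$ over the current time step. Constants $C$ never depend on $h$.

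\subsection{Velocity and $Q$-tensor}

The mechanical step is
\begin{gather}
\partial_h\vu+\Div(\vu^-\otimes\vu-\TT)+\nabla\Pi=\nabla\QQ^-:\PP+\vg_h,\label{d1}\\
\partial_h\QQ+\vu\cdot\nabla\QQ^-=\SSS(\nabla\vu,\QQ^-)+\Gamma^-\HH,\label{d2}\\
-\Delta\QQ+f'(\QQ)+\ZZ=\PP,\label{d3}
\end{gather}
where
\[
\TT=2\mu^-\ep(\vu)+\Sigma(\QQ^-,\HH),\qquad
\PP=U^-G'(\QQ^-)-\HH,\qquad
\ZZ=h^2|\partial_h\QQ|^2\,\partial_h\QQ .
\]
The tensor $\ZZ$ is the cubic term mentioned in the introduction.

\begin{Lemma}\label{L1}
The system \eqref{d1}--\eqref{d3} has a solution with $\vu\in H^1_{\rm div}$, $\QQ\in H^2(\Omega;\TS)$, $f(\QQ)\in L^1(\Omega)$, and $\HH,f'(\QQ),\Pi\in L^2(\Omega)$, $\io\Pi=0$. Equation \eqref{d1} holds in $H^{-1}$, the other two hold a.e., and
\begin{equation}\label{H2}
\|\Delta\QQ\|_2\le\|\PP-\ZZ\|_2 .
\end{equation}
\end{Lemma}

\begin{proof}
We look for $z=(\vu,\XX)$, where $\XX=\partial_h\QQ$, in $V=H^1_{\rm div}\times H^1(\Omega;\TS)$. For $y=(\vv,\YY)\in V$ put
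\begin{align*}
Ly&=\YY+\vv\cdot\nabla\QQ^--\SSS(\nabla\vv,\QQ^-),\\
a(z,y)&=\io\Big(\frac{\vu\cdot\vv}h+(\vu^-\cdot\nabla\vu)\cdot\vv+2\mu^-\ep(\vu):\ep(\vv)+\frac{Lz:Ly}{\Gamma^-}+h\nabla\XX\cdot\nabla\YY\Big),\\
\ell(y)&=\io\Big(\Big(\frac{\vu^-}h+\vg_h\Big)\cdot\vv+U^-G'(\QQ^-):(\YY+\vv\cdot\nabla\QQ^-)-\nabla\QQ^-\cdot\nabla\YY\Big),\\
j(y)&=\io\Big(\frac1hf(\QQ^-+h\YY)+\frac{h^2}4|\YY|^4\Big).
\end{align*}
Since $H^1\subset L^6$, the map $L:V\to L^2$ and the forms $a$, $\ell$ are bounded. The convective term vanishes for $y=z$, and $\|\nabla\vu\|_2^2=2\|\ep(\vu)\|_2^2$. So $a(z,z)$ controls $\|\vu\|_{H^1}^2$, $\|\nabla\XX\|_2^2$ and $\|Lz\|_2^2$, and therefore also $\|\XX\|_2^2$. Thus $a$ is coercive. The functional $j$ is convex, finite at $0$, and lower semicontinuous by Fatou's lemma.

Let $z$ solve \eqref{VI}, and define $\QQ=\QQ^-+h\XX$ and $\HH=Lz/\Gamma^-$. Then \eqref{d2} holds and $f(\QQ)\in L^1(\Omega)$. In particular $\QQ\in\DD$ a.e., so $\ZZ$ is bounded. Take $y=z\pm(\vv,0)$ in \eqref{VI}. By \eqref{alg}, the result is \eqref{d1} tested with $\vv\in H^1_{\rm div}$. The Helmholtz decomposition of $H^{-1}$ then provides $\Pi$.

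Next take $y=z+(0,\delta\Phi/h)$, use the convexity of $f$, multiply by $h/\delta$ and let $\delta\downarrow0$. We get
\begin{equation}\label{VIQ}
\io\big(\nabla\QQ\cdot\nabla\Phi+f(\QQ+\Phi)-f(\QQ)\big)\ge\io(\PP-\ZZ):\Phi
\qquad\text{for all }\Phi\in H^1(\Omega;\TS).
\end{equation}
Choose $\Phi={\rm e}^{\tau\Delta}\QQ-\QQ$, where ${\rm e}^{\tau\Delta}$ is the heat semigroup. Jensen's inequality gives $\io f(\QQ+\Phi)\le\io f(\QQ)$. Using Fourier series and $1-{\rm e}^{-\tau|k|^2}\le\tau|k|^2$, we find
\[
\tau^{-1}\|\Phi\|_2^2\le-\io\nabla\QQ\cdot\nabla\Phi\le\|\PP-\ZZ\|_2\|\Phi\|_2 .
\]
Hence $\|\Phi/\tau\|_2\le\|\PP-\ZZ\|_2$. Letting $\tau\downarrow0$ gives $\QQ\in H^2$ and \eqref{H2}.

In particular $\QQ$ is continuous, so $\{x:\QQ(x)\in\DD\}$ is an open set of full measure. Small smooth variations $\pm\Phi$ with compact support in this set turn \eqref{VIQ} into \eqref{d3}. That equation shows that $f'(\QQ)\in L^2(\Omega)$.
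\end{proof}

\subsection{Mechanical energy balance}

Define the dissipation
\begin{equation}\label{D}
\begin{split}
D={}&2\mu^-|\ep(\vu)|^2+\Gamma^-|\HH|^2+h^2|\partial_h\QQ|^4\\
&+\big[\vu\cdot\partial_h\vu+\nabla\QQ\cdot\nabla\partial_h\QQ+f'(\QQ):\partial_h\QQ-\partial_hE\big]\ \in L^1(\Omega).
\end{split}
\end{equation}
The bracket is nonnegative, because $E$ is a convex function of $(\vu,\nabla\QQ,\QQ)$. We also need two versions of the material derivative of $G(\QQ)$:
\[
\gamma=\partial_hG+\vu\cdot\nabla G^-,\qquad
\widetilde\gamma=G'(\QQ^-):(\partial_h\QQ+\vu\cdot\nabla\QQ^-).
\]

For $\phi\in C^\infty(\Omega)$, both $\phi\vu$ and $\phi\,\partial_h\QQ$ belong to $H^1$. Testing \eqref{d1} and \eqref{d3} with them and using \eqref{alg}, we obtain, in distributions on $\Omega$,
\begin{gather*}
\vu\cdot\partial_h\vu+\Div\big(\tfrac12|\vu|^2\vu^-+\Pi\vu-\TT\vu\big)+2\mu^-|\ep(\vu)|^2
=\HH:\SSS+\PP:(\vu\cdot\nabla\QQ^-)+\vg_h\cdot\vu,\\
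\nabla\QQ\cdot\nabla\partial_h\QQ+f'(\QQ):\partial_h\QQ+h^2|\partial_h\QQ|^4-\Div(\nabla\QQ:\partial_h\QQ)=\PP:\partial_h\QQ,
\end{gather*}
where $\SSS=\SSS(\nabla\vu,\QQ^-)$. By \eqref{d2},
\[
\PP:(\partial_h\QQ+\vu\cdot\nabla\QQ^-)=U^-\widetilde\gamma-\HH:\SSS-\Gamma^-|\HH|^2 .
\]
So the sum of the two identities is
\begin{equation}\label{mech}
\partial_hE+\Div\mathbf J+D=U^-\widetilde\gamma+\vg_h\cdot\vu,\qquad
\mathbf J=\tfrac12|\vu|^2\vu^-+\Pi\vu-\TT\vu-\nabla\QQ:\partial_h\QQ .
\end{equation}

By \eqref{d2} and \eqref{alg}, $|\widetilde\gamma|\le C\sqrt D$. Taylor's formula on $\DD$ and the quartic term in \eqref{D} give
\begin{equation}\label{taylor}
|\gamma-\widetilde\gamma|\le C|\QQ-\QQ^-|\,|\partial_h\QQ|=Ch|\partial_h\QQ|^2\le C\sqrt D,
\qquad|\ZZ|\le|\QQ-\QQ^-|\sqrt D .
\end{equation}
Therefore
\begin{equation}\label{key}
\gamma^2+\widetilde\gamma^2\le C_1D\qquad\text{a.e.\ in }\Omega,
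\end{equation}
where $C_1>0$ depends only on $G$, $\xi$ and the bounds in \eqref{hC}.

\subsection{Thermal energy balance and positivity of the temperature}

Set $\lambda=c_U^2C_1/4$ and assume $\lambda h\le1/2$. By \eqref{growth} and \eqref{key},
\[
R:=D-\vt^-U'(\vt^-)\gamma\ \ge\ D-2\sqrt{\lambda\vt^-D}\ \ge\ -\lambda\vt^- .
\]
The function $R\in L^1(\Omega)$ is already determined by the mechanical step. We can therefore choose $N>0$ so large that $r=\min\{R,N\}$ satisfies
\begin{equation}\label{r}
\|R-r\|_1\le h,\qquad-\lambda\vt^-\le r\le N .
\end{equation}
The thermal step is
\begin{equation}\label{d4}
\partial_h\vt+\vu\cdot\nabla\vt+G^-\big(\partial_hM(\vt)+\vu\cdot\nabla M(\vt)\big)-\Div(\kappa^-\nabla\vt)=r .
\end{equation}

\begin{Lemma}\label{L2}
There is $\vt\in H^1(\Omega)\cap L^\infty(\Omega)$ which solves \eqref{d4} in $H^{-1}$ and satisfies
\[
\vt\ge(1-\lambda h)\operatorname{ess\,inf}\vt^- .
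\]
\end{Lemma}

\begin{proof}
By \eqref{r}, both $\vt^-$ and $\vt^-+hr$ take values in the interval
\[
I=\big[(1-\lambda h)\operatorname{ess\,inf}\vt^-,\ \|\vt^-\|_\infty+hN\big]\subset(0,\infty).
\]
Let $\chi$ be the nearest-point projection of the real line onto $I$. Then $\widetilde M=M\circ\chi$ is bounded and Lipschitz. Given $\zeta\in L^2(\Omega)$, the Lax--Milgram lemma yields a unique $\vt\in H^1(\Omega)$ such that, for all $\phi\in H^1(\Omega)$,
\[
\io\Big(\frac{\vt-\vt^--hr}h\,\phi+\phi\,\vu\cdot\nabla\vt+\kappa^-\nabla\vt\cdot\nabla\phi\Big)
=\io\Big(\widetilde M(\zeta)\,\vu\cdot\nabla(G^-\phi)-G^-\frac{\widetilde M(\zeta)-M^-}h\,\phi\Big).
\]
The map $\phi\mapsto\vu\cdot\nabla(G^-\phi)$ is bounded from $H^1$ to $L^{3/2}$. The map $\zeta\mapsto\widetilde M(\zeta)$ is continuous from $L^2$ to $L^3$ and has bounded range. Hence $\zeta\mapsto\vt$ is continuous from $L^2$ to $H^1$ and has bounded range. By Schauder's theorem in $L^2$, it has a fixed point $\vt$.

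Take $\phi=\vt-\chi(\vt)$. Both convective terms vanish. The first is $\io\vu\cdot\nabla(\phi^2/2)=0$. The second equals $-\io G^-\phi\,\vu\cdot\nabla\widetilde M(\vt)$, and $\nabla\widetilde M(\vt)=0$ a.e.\ where $\phi\ne0$. By the choice of $I$ and the monotonicity of $M$,
\[
(\vt-\vt^--hr)\phi\ge\phi^2,\qquad\big(\widetilde M(\vt)-M^-\big)\phi\ge0,\qquad\nabla\vt\cdot\nabla\phi\ge0 .
\]
Since $G^-\ge0$, it follows that $\phi=0$. Thus $\vt$ takes values in $I$, so $\widetilde M(\vt)=M(\vt)$ and \eqref{d4} holds.
\end{proof}

The new state is therefore admissible. All further information on $\vt$ comes from the next lemma.

\begin{Lemma}\label{L3}
Let $\beta\in C^1(0,\infty)$ be positive and nonincreasing. Let $b$ and $B$ be primitives of $\beta$ and $\beta M'$. Then, in distributions on $\Omega$,
\begin{equation}\label{ren}
\begin{split}
\partial_h\big(b(\vt)+G(\QQ)B(\vt)\big)&+\Div\Big(\big(b(\vt)+G^-B(\vt)\big)\vu-\kappa^-\nabla b(\vt)\Big)\\
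&\ge\beta(\vt)r+B(\vt)\gamma-\kappa^-\beta'(\vt)|\nabla\vt|^2 ,
\end{split}
\end{equation}
with equality if $\beta=1$. In particular,
\begin{equation}\label{heat}
\partial_hw+\Div\mathbf K=r+M(\vt)\gamma,\qquad
\mathbf K=\big(\vt+G^-M(\vt)\big)\vu-\kappa^-\nabla\vt .
\end{equation}
\end{Lemma}

\begin{proof}
Test \eqref{d4} with $\beta(\vt)\phi\in H^1(\Omega)$, where $\phi\ge0$ is smooth. Since $\beta$ is nonincreasing and $M'\ge0$,
\[
\beta(\vt)\,\partial_h\vt\le\partial_hb(\vt),\qquad\beta(\vt)\,\partial_hM(\vt)\le\partial_hB(\vt),
\]
with equality if $\beta=1$. Now apply the chain rule in space and the exact product rule
\[
G^-\big(\partial_hB(\vt)+\vu\cdot\nabla B(\vt)\big)=\partial_h\big(G(\QQ)B(\vt)\big)+\Div\big(G^-B(\vt)\vu\big)-B(\vt)\gamma .\qedhere
\]
\end{proof}

\subsection{Approximate solutions and uniform bounds}

We start from the admissible state $(\vu^0_h,\QQ^0_h,\vt^0_h)=({\rm e}^{h\Delta}\vu_0,{\rm e}^{h\Delta}\QQ_0,\vt_0)$. As $h\to0$,
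\begin{equation}\label{init}
\vu_h^0\to\vu_0\ \text{in }L^2,\quad\QQ_h^0\to\QQ_0\ \text{in }H^1,\quad
f(\QQ_h^0)\to f(\QQ_0)\ \text{in }L^1,\quad
h\|\vu_h^0\|_{H^1}^2+h\|\QQ_h^0\|_{H^2}^2\le C .
\end{equation}
For the third claim, note that $f(\QQ^0_h)\to f(\QQ_0)$ in measure, since $\QQ_0\in\DD$ a.e. Uniform integrability follows from Jensen's inequality, $\inf f\le f(\QQ_h^0)\le{\rm e}^{h\Delta}f(\QQ_0)$.

Now iterate Lemmas \ref{L1} and \ref{L2}. Each quantity $a$ defines a step function $a_h$, equal on $((k-1)h,kh]$ to its value at step $k$, and $a_h^-(t)=a_h(t-h)$. Lemma \ref{L2} gives
\begin{equation}\label{lowh}
\vt_h(t)\ge(1-\lambda h)^{\lceil t/h\rceil}\underline\vt\ \ge\ m:=\exp(-2\lambda T)\,\underline\vt\qquad(0\le t\le T).
\end{equation}
For the rest of this section we omit the index $h$. ``Bounded'' means bounded uniformly for small $h$.

\subsubsection{Energy and dissipation}

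As $f$ and $M$ are bounded below, there is a constant $C_0$ such that
\[
\mathcal E:=C_0+\io(2E+w)\ge1+\io\big(|\vu|^2+|\nabla\QQ|^2+|f(\QQ)|+\vt\big).
\]
Add twice \eqref{mech} to \eqref{heat} and integrate over $\Omega$. Using $r\le R$, and then \eqref{growth}, \eqref{key} and Young's inequality, we get
\begin{align*}
\partial_h\mathcal E+\io D&\le\io\Big(2U^-\widetilde\gamma+\big(M(\vt)-\vt^-U'(\vt^-)\big)\gamma+2\vg_h\cdot\vu\Big)\\
&\le\frac12\io D+C(\mathcal E+\mathcal E^-).
\end{align*}
In particular $(1-Ch)\mathcal E\le(1+Ch)\mathcal E^-$. Iterating this from \eqref{init}, and then summing over the steps, we obtain
\begin{equation}\label{b0}
\sup_{[0,T]}\mathcal E+\ioT D\le C .
\end{equation}

By \eqref{growth} and \eqref{D}--\eqref{key}, the functions $\nabla\vu$, $\HH$, $\TT$, $\PP$, $\ZZ$, $\gamma$ are then bounded in $L^2(\Omega_T)$, and $r$ is bounded in $L^1(\Omega_T)$. By \eqref{H2} and \eqref{d3}, $\Delta\QQ$ and $f'(\QQ)$ are bounded in $L^2(\Omega_T)$. So is $f(\QQ)$, because $\inf f\le f(\QQ)\le f(0)+f'(\QQ):\QQ$.

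Sobolev's inequality, interpolation and the Gagliardo--Nirenberg inequality $\|\nabla\QQ\|_4^2\le C\|\QQ\|_\infty\|\Delta\QQ\|_2$ now give bounds for
\begin{equation}\label{b1}
\begin{gathered}
\vu\ \text{ in }L^\infty L^2\cap L^2H^1\subset L^{10/3}(\Omega_T)\cap L^{8/3}L^4,\\
\QQ\ \text{ in }L^\infty H^1\cap L^2H^2,\qquad\nabla\QQ\ \text{ in }L^4(\Omega_T).
\end{gathered}
\end{equation}
By \eqref{init}, the same bounds hold for $\vu^-$ and $\QQ^-$.

\subsubsection{Pressure and time differences}

By \eqref{b1}, $\vu^-\otimes\vu-\TT$ is bounded in $L^{4/3}L^2$, and $\nabla\QQ^-:\PP$ is bounded in $L^{4/3}(\Omega_T)\subset L^{4/3}H^{-1}$. So \eqref{d1} bounds $\partial_h\vu+\nabla\Pi$ in $L^{4/3}H^{-1}$. On the torus, divergence-free fields and gradients are orthogonal in $H^{-1}$. Using also \eqref{d2}, we obtain bounds for
\begin{equation}\label{b2}
\partial_h\vu\ \text{ in }L^{4/3}H^{-1},\qquad\Pi\ \text{ in }L^{4/3}L^2,\qquad
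\partial_h\QQ\ \text{ in }L^{3/2}(\Omega_T).
\end{equation}

\subsubsection{The temperature gradient}

Apply Lemma \ref{L3} with $\beta(\vt)=\vt^{-\alpha}$, $0<\alpha\le1$, and $b(m)=B(m)=0$. For $\vt\ge m$ we have $0\le b(\vt)\le C\vt$ and $0\le B(\vt)\le m^{-\alpha}(M(\vt)-M(m))\le C\sqrt\vt$. Integrating \eqref{ren} over $\Omega_T$ and using the bounds on $\vt$, $r$ and $\gamma$, we find
\begin{equation}\label{b3}
\ioT\vt^{-1-\alpha}|\nabla\vt|^2\le C_\alpha .
\end{equation}
For $\alpha<1$ this bounds $\vt^{(1-\alpha)/2}$ in $L^2H^1\subset L^2L^6$. By H\"older's and Young's inequalities, for $1\le q<2$,
\[
\io\vt^{5/3-\alpha}\le\|\vt\|_1^{2/3}\big\|\vt^{(1-\alpha)/2}\big\|_6^2,\qquad
|\nabla\vt|^q\le\vt^{-1-\alpha}|\nabla\vt|^2+\vt^{(1+\alpha)q/(2-q)} .
\]
Taking $\alpha$ small, and also $\alpha=1$ in \eqref{b3}, we get bounds for
\begin{equation}\label{b4}
\vt\ \text{ in }L^q(\Omega_T),\ q<\tfrac53;\qquad
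\nabla\vt\ \text{ in }L^q(\Omega_T),\ q<\tfrac54;\qquad
\nabla\log\vt\ \text{ in }L^2(\Omega_T).
\end{equation}

Hence the flux and the source in \eqref{heat} are bounded in $L^1(\Omega_T)$. The same is true of
\[
\nabla w=\big(1+G(\QQ)M'(\vt)\big)\nabla\vt+M(\vt)\nabla G(\QQ),
\]
because $M'$ is bounded on $[m,\infty)$. Since $L^1(\Omega)\subset H^{-2}$, we have bounds for
\begin{equation}\label{b5}
w\ \text{ in }L^1W^{1,1},\qquad\partial_hw\ \text{ in }L^1H^{-3}.
\end{equation}

\section{Convergence to the limit system}\label{s:lim}

We let $h\to0$, passing to subsequences without relabelling.

\subsection{Compactness}

Every step function satisfies $\|a_h(\cdot+\tau)-a_h\|_{L^1(0,T-\tau;Y)}\le\tau\|\partial_ha_h\|_{L^1Y}$, because each jump contributes on a set of times of measure at most $\tau$. By \eqref{b1}, \eqref{b2}, \eqref{b5} and the Aubin--Lions--Simon lemma, $\vu_h$ converges in $L^1L^2$, $\QQ_h$ converges in $L^1H^1$, and $w_h$ converges in $L^1(\Omega_T)$.

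Since $G\ge0$ and $M$ is nondecreasing,
\[
|\vt_h-\vt_{h'}|\le|w_h-w_{h'}|+|G(\QQ_h)-G(\QQ_{h'})|\,|M(\vt_{h'})| .
\]
Here $G(\QQ_h)$ converges in $L^2(\Omega_T)$ and $M(\vt_{h'})$ is bounded there. Thus $\vt_h$ converges in $L^1(\Omega_T)$.

From now on $\vu,\QQ,\vt$ denote the limits. The lagged functions have the same limits, by \eqref{init} and the continuity of translations in $L^1$. Interpolation with the uniform bounds gives
\begin{equation}\label{strong}
\begin{gathered}
\vu_h,\vu_h^-\to\vu\ \text{ in }L^3(\Omega_T)\cap L^4L^2,\qquad
\nabla\QQ_h,\nabla\QQ_h^-\to\nabla\QQ\ \text{ in }L^3(\Omega_T),\\
\QQ_h,\QQ_h^-\to\QQ\ \text{ boundedly a.e.},\qquad
\vt_h,\vt_h^-\to\vt\ \text{ in }L^{3/2}(\Omega_T)\text{ and a.e.}
\end{gathered}
\end{equation}
Also $\vg_h\to\vg$ in $L^2(\Omega_T)$. By \eqref{lowh}, the bound \eqref{low} holds a.e. It holds for every $t$ after a modification of $\vt$ on a null set.

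The coefficients $\mu_h^-$, $\kappa_h^-$, $\Gamma_h^-$, $1/\vt_h$ and $U'(\vt_h)$ converge boundedly a.e. By \eqref{growth}, \eqref{b4} and Vitali's theorem,
\begin{equation}\label{vitali}
\Psi(\vt_h),\ \Psi(\vt_h^-)\to\Psi(\vt)\ \text{ in }L^3(\Omega_T)
\qquad\text{for }\Psi(\vt)=U(\vt),\ M(\vt),\ \vt U'(\vt),\ \log\vt .
\end{equation}

Fatou's lemma and \eqref{b0} give $f(\QQ)\in L^\infty L^1$. So $\QQ$ lies a.e.\ in the open set $\DD$, where $f$ is smooth. Hence $f(\QQ_h)\to f(\QQ)$ and $f'(\QQ_h)\to f'(\QQ)$ a.e. Both sequences are bounded in $L^2(\Omega_T)$, so they converge weakly in $L^2(\Omega_T)$ and strongly in $L^1(\Omega_T)$. By \eqref{taylor}, $\ZZ_h\to0$ in the same two senses. Consequently,
\begin{equation}\label{weakc}
\begin{gathered}
\nabla\vu_h\wto\nabla\vu,\qquad\PP_h\wto\PP:=-\Delta\QQ+f'(\QQ),\qquad\HH_h\wto\HH=U(\vt)G'(\QQ)-\PP,\\
\TT_h\wto\TT:=2\mu(\vt)\ep(\vu)+\Sigma(\QQ,\HH),\qquad\nabla\log\vt_h\wto\nabla\log\vt
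\end{gathered}
\end{equation}
weakly in $L^2(\Omega_T)$. Moreover,
\begin{equation}\label{weakd}
\Pi_h\wto\Pi\ \text{ in }L^{4/3}L^2,\qquad
\partial_h\QQ_h\wto\partial_t\QQ\ \text{ in }L^{3/2}(\Omega_T),\qquad
\nabla\vt_h\wto\nabla\vt\ \text{ in }L^{6/5}(\Omega_T).
\end{equation}

Time differences are handled by summation by parts. For $\varphi\in C_c^\infty([0,T)\times\Omega)$ and small $h$,
\[
\ioT\varphi\,\partial_ha_h=-\ioT a_h\,\frac{\varphi(\cdot+h)-\varphi}h-\io a_h^0\,\frac1h\int_0^h\varphi\,{\rm d}t .
\]
Thus a discrete balance $\partial_ha_h+\Div\mathbf F_h=b_h$ yields \eqref{weak} whenever $a_h$, $\mathbf F_h$, $b_h$ converge weakly in $L^1(\Omega_T)$ and $a_h^0\to a_0$ in $L^1(\Omega)$. In each case below, the last condition follows from \eqref{init}.

\subsection{The equations for the velocity and the $Q$-tensor}

By \eqref{strong}--\eqref{weakd}, equation \eqref{d2} converges to \eqref{ord}, which holds weakly and also a.e. Equation \eqref{d1} converges to
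\begin{equation}\label{mom2}
\partial_t\vu+\Div(\vu\otimes\vu-\TT+\Pi\II)=\nabla\QQ:\PP+\vg .
\end{equation}

To put the force in divergence form, we check the chain rule for $f(\QQ)$. Let $\QQ^\tau$ be the translate of $\QQ$ by $\tau>0$ in the $i$-th spatial direction. By convexity,
\[
f'(\QQ):\frac{\QQ^\tau-\QQ}\tau\le\frac{f(\QQ^\tau)-f(\QQ)}\tau\le f'(\QQ^\tau):\frac{\QQ^\tau-\QQ}\tau .
\]
Since $f'(\QQ),\nabla\QQ\in L^2(\Omega_T)$, both outer terms tend to $f'(\QQ):\partial_i\QQ$ in $L^1(\Omega_T)$. Hence $\nabla f(\QQ)=\nabla\QQ:f'(\QQ)$. As $\QQ\in L^2H^2$, it follows that
\[
\nabla\QQ:\PP=\Div\big(W\II-\nabla\QQ\odot\nabla\QQ\big),\qquad
W:=\tfrac12|\nabla\QQ|^2+f(\QQ)\in L^2(\Omega_T).
\]
Define $p=\Pi-W\in L^{4/3}L^2$. Then $\sigma=\TT-\nabla\QQ\odot\nabla\QQ-p\II$, and \eqref{mom2} is \eqref{mom}.

\subsection{Total energy balance}

Add \eqref{mech} and \eqref{heat}. Since $R_h=D_h-(M_h^-+U_h^-)\gamma_h$, the dissipation cancels, and
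\[
\partial_h(E_h+w_h)+\Div(\mathbf J_h+\mathbf K_h)
=\vg_h\cdot\vu_h+(r_h-R_h)+(M_h-M_h^-)\gamma_h+U_h^-(\widetilde\gamma_h-\gamma_h).
\]
The last three terms tend to zero in $L^1(\Omega_T)$. For the first this is \eqref{r}. For the second it follows from \eqref{vitali} and the $L^2$ bound on $\gamma_h$. By \eqref{taylor}, the third is at most $C|U_h^-|\,|\QQ_h-\QQ_h^-|\,|\partial_h\QQ_h|$, where $U_h^-(\QQ_h-\QQ_h^-)\to0$ in $L^3(\Omega_T)$ and $\partial_h\QQ_h$ is bounded in $L^{3/2}(\Omega_T)$.

Next, $E_h+w_h\to\frac12|\vu|^2+e$ in $L^1(\Omega_T)$. Each term of $\mathbf J_h+\mathbf K_h$ has at most one factor that converges only weakly, and the remaining factor converges strongly in the dual space, by \eqref{strong}--\eqref{weakd}. So the flux converges weakly in $L^1(\Omega_T)$ to
\[
\big(\tfrac12|\vu|^2+w+\Pi\big)\vu-\TT\vu-\nabla\QQ:\partial_t\QQ-\kappa(\vt)\nabla\vt .
\]
By \eqref{ord},
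\[
-\nabla\QQ:\partial_t\QQ=(\nabla\QQ\odot\nabla\QQ)\vu-\nabla\QQ:\SSS(\nabla\vu,\QQ)-\Gamma(\vt)\nabla\QQ:\HH .
\]
As $\Pi=p+W$ and $e=W+w$, the limit flux equals
\[
\big(\tfrac12|\vu|^2+e\big)\vu+\mathbf q-\sigma\vu-\Gamma(\vt)\nabla\QQ:\HH ,
\]
and each of these four terms is integrable. This proves \eqref{ene}.

The total energy lies in $L^\infty L^1\subset L^\infty H^{-2}$, and by \eqref{ene} its time derivative lies in $L^1H^{-3}$. It therefore has a representative in $C_w([0,T];H^{-2})$.

\subsection{Entropy inequality}

Apply Lemma \ref{L3} with $\beta=1/\vt$, $b=1+\log\vt$ and $B=U'$. Keeping only the first two terms of \eqref{D}, we get
\begin{multline*}
\partial_hs_h+\Div\Big(\big(1+\log\vt_h+G_h^-U'(\vt_h)\big)\vu_h-\kappa_h^-\nabla\log\vt_h\Big)\\
\ge\frac{2\mu_h^-|\ep(\vu_h)|^2+\Gamma_h^-|\HH_h|^2}{\vt_h}+\kappa_h^-|\nabla\log\vt_h|^2
+\frac{r_h-R_h+\big(\vt_hU'(\vt_h)-\vt_h^-U'(\vt_h^-)\big)\gamma_h}{\vt_h}.
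\end{multline*}
The last fraction tends to zero in $L^1(\Omega_T)$, by \eqref{r}, \eqref{lowh} and \eqref{vitali}. The density and the flux on the left converge weakly in $L^1(\Omega_T)$ to those in \eqref{ent}. For a test function $\varphi\ge0$, the functions
\[
\sqrt{\varphi\mu_h^-/\vt_h}\;\ep(\vu_h),\qquad
\sqrt{\varphi\Gamma_h^-/\vt_h}\;\HH_h,\qquad
\sqrt{\varphi\kappa_h^-}\;\nabla\log\vt_h
\]
converge weakly in $L^2(\Omega_T)$ to the corresponding expressions in $\vu,\HH,\vt$, because the square roots converge boundedly a.e. Weak lower semicontinuity of the $L^2$ norm gives \eqref{ent}.

The remaining regularity in Theorem \ref{main} is inherited from \eqref{lowh}, \eqref{b0}, \eqref{b1} and \eqref{b4}. The proof is complete.\qed

\begin{Remark}
Neither the scheme nor $\lambda$ depends on $T$. If $\vg$ is given on $(0,\infty)$, a diagonal subsequence yields one solution for all times, and \eqref{low} holds for all $t>0$. The property $p\in L^{5/3}(\Omega_T)$, noted in \cite{FRSZ} and not needed above, also holds. Indeed, the spatial mean of $p$ is bounded, and the Calder\'on--Zygmund inequality applies to
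\[
\Delta p=\Div\Div\big(\TT-\nabla\QQ\odot\nabla\QQ-\vu\otimes\vu\big)+\Div\vg ,
\]
where the tensor in parentheses lies in $L^{5/3}(\Omega_T)$.
\end{Remark}

\end{document}
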